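\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\s{\backslash}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\B{\mathcal{B}}
\def\N{\mathbb{N}}
\def\os{\otimes^{n,s}}
\def\osc{\widetilde{\otimes}^{n,s}}

\begin{document}

\title[The Lewis type theorem for symmetric tensor norms]{A short proof of the Lewis type theorem for symmetric tensor norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carando and Galicer proved that, if an s-tensor norm $\beta$ has the symmetric Radon-Nikod\'ym property and $E$ is an Asplund space, then the canonical map $\osc_{\s\beta/}E'\to\big(\osc_{/\beta'\s}E\big)'$ is a metric surjection. We give a short proof which uses neither the Lewis-Stegall factorization theorem nor extensions of polynomials to the bidual. When $E'$ is separable, an explicit partition of unity on the dual ball and the Dunford-Pettis property of $C(K)$ carry the problem to $c_0$. The general case follows by compactness.
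\end{abstract}

\maketitle

\section*{Introduction}

On an Asplund space every integral polynomial is nuclear, and the two norms agree. The isomorphic statement goes back to Alencar \cite{Ale}, and the isometric one to Boyd and Ryan \cite{BR} and to Carando and Dimant \cite{CD}. Carando and Galicer \cite{CG} showed that this is an instance of a general principle, modelled on a theorem of Lewis for 2-fold tensor norms (\cite{Lew}, \cite[33.3]{DF}). If the maximal polynomial ideal associated with a projective s-tensor norm coincides with its minimal kernel on $c_0$, then it does so, isometrically, on every Asplund space. The purpose of this note is to give a simpler proof of their result (Theorem~\ref{main}), in its full generality.

The proof in \cite{CG} has three ingredients. First, the Lewis-Stegall theorem \cite[33.1]{DF} factors the adjoint of the embedding $E\to\ell_\infty(B_{E'})$ through $\ell_1(B_{E'})$. Second, the Aron-Berner extension is used to pass to $c_0(B_{E'})$ and back. Here one must know that this extension is isometric for every maximal ideal, a theorem which combines ultrapowers or local reflexivity with an averaging argument of Davie and Gamelin (see \cite[Section 2]{CG5}). Third, the hypothesis has to be carried from $c_0$ to $c_0(\Gamma)$ for uncountable $\Gamma$. These ingredients are first assembled for full tensor norms, one variable at a time. Galicer and Villafa\~ne \cite{GV} obtained vector-valued versions along the same lines, and we know of no other proof for general tensor norms.

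From these works we keep Lewis' plan of moving the problem to $c_0$, and the initial Hahn-Banach extension of the polynomial to a space of functions on $K=B_{E'}$. The three ingredients above are not needed. If $E'$ is separable, we write down contractions $U:E\to\ell_\infty$ and $V_k:\ell_\infty\to C(K)$ such that $V_kU$ is close to the embedding $E\to C(K)$ on larger and larger finite dimensional subspaces. The extended polynomial, composed with $V_k$, converges pointwise, and the hypothesis on $c_0$ applies to the limit. Since only linear contractions and a pointwise limit are involved, the ideal norm is controlled automatically. Apart from textbook functional analysis and the definitions, the argument rests on one classical fact, the Dunford-Pettis property of $C(K)$. Its consequence for polynomials (Lemma~\ref{DP}) is due to Pe{\l}czy\'nski \cite{Pel}; see also Ryan \cite{Rya}. Partitions of unity built from distance functions, and separable reduction, are of course standard devices.

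Section~\ref{prelim} fixes the notation. In Section~\ref{srn} we state the theorem and describe the polynomials that will serve as approximants. Section~\ref{sep} deals with spaces with separable dual, and Section~\ref{general} completes the proof. Background on tensor norms and polynomial ideals can be found in \cite{DF,Flo97,Flo01} and \cite[Sections 1 and 3]{CG5}.

\section{Preliminaries}\label{prelim}

Banach spaces are real or complex, $B_E$ is the closed unit ball of $E$, and $n\in\N$ is fixed. A \emph{contraction} is a linear operator of norm at most one. A surjective operator $T$ is a \emph{metric surjection} if $\|y\|=\inf\{\|x\|:Tx=y\}$ for every $y$ in its range. A space is \emph{Asplund} if each of its separable subspaces has a separable dual.

An \emph{s-tensor norm} $\beta$ of order $n$ provides a norm on each symmetric tensor product $\os E=\operatorname{span}\{\otimes^nx:x\in E\}$, in such a way that $\varepsilon_s\le\beta\le\pi_s$ and $\|\os T\|\le\|T\|^n$ for every operator $T$. The completion is written $\osc_\beta E$. As in \cite{CG}, s-tensor norms are finitely generated: $\beta(z;\os E)$ is the infimum of $\beta(z;\os M)$ over the finite dimensional $M\subset E$ with $z\in\os M$. The dual norm $\beta'$ is determined by $\os_{\beta'}M=(\os_\beta M')'$ for finite dimensional $M$. A functional $P\in(\osc_\beta E)'$ is identified with the continuous $n$-homogeneous polynomial $P(x)=\langle P,\otimes^nx\rangle$.

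Let $q:\ell_1(B_E)\to E$ and $I:E\to\ell_\infty(B_{E'})$ be the canonical quotient map and embedding. The \emph{projective associate} $\s\beta/$ and the \emph{injective associate} $/\beta\s$ are defined by requiring that
$$\os q:\os_\beta\ell_1(B_E)\to\os_{\s\beta/}E,\qquad
\os I:\os_{/\beta\s}E\to\os_\beta\ell_\infty(B_{E'})$$
be a metric surjection and an isometry, respectively. From now on we fix $\beta$ and write
$$\gamma=/\beta'\s,\qquad \R(E)=\big(\osc_\gamma E\big)'.$$
Then $\gamma\le\beta'$, and $\gamma$ is \emph{injective}: if $F$ is a subspace of $E$, then $\os_\gamma F$ is isometrically a subspace of $\os_\gamma E$. By the Hahn-Banach theorem, every polynomial in $\R(F)$ therefore has an extension in $\R(E)$ with the same norm.

If $\Q$ is the maximal polynomial ideal associated with $\beta$, then $\R$ is the maximal ideal $\s\Q/$ associated with $\s\beta/$. The canonical map
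$$J:\osc_{\s\beta/}E'\longrightarrow\R(E),\qquad J(\otimes^nx')(x)=x'(x)^n,$$
is a contraction. Indeed, for $v\in\os\ell_1(B_{E'})$, $w=(\os q)v$ and $z\in\os E$, finite dimensional duality gives $|\langle Jw,z\rangle|=|\langle v,(\os I)z\rangle|\le\beta(v)\gamma(z)$.

Finally, let $C_n=n^{n+1}/n!$. If $P\in B_{\R(G)}$ and $S,T:E\to G$ are contractions, then
\begin{equation}\label{lip}
\|P\circ S-P\circ T\|_{\R(E)}\le C_n\|S-T\|.
\end{equation}
To see this, take $z\in\os E$ with $\gamma(z)\le1$. The map $T\mapsto\langle P\circ T,z\rangle$ is an $n$-homogeneous polynomial of norm at most one on $\mathcal L(E,G)$. By the polarization formula its symmetric $n$-linear form has norm at most $n^n/n!$, and it remains to replace $S$ by $T$ in one variable at a time.

\section{The symmetric Radon-Nikod\'ym property}\label{srn}

The following definition and theorem are taken from \cite[Section 2]{CG}.

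\begin{definition}
The s-tensor norm $\beta$ has the \emph{symmetric Radon-Nikod\'ym property} (sRN property) if the canonical map $\osc_\beta\ell_1\to\big(\osc_{\beta'}c_0\big)'$ is an isometric isomorphism.
\end{definition}

\begin{theorem}[Carando and Galicer]\label{main}
If $\beta$ has the sRN property and $E$ is an Asplund space, then
$$J:\osc_{\s\beta/}E'\longrightarrow\big(\osc_{/\beta'\s}E\big)'$$
is a metric surjection. Consequently, for the maximal ideal $\Q$ associated with $\beta$, the equality $(\s\Q/)^{min}(E)=\s\Q/(E)$ holds isometrically.
\end{theorem}

The proof is given in Section~\ref{general}. It consists in approximating the elements of $B_{\R(E)}$ by polynomials of a special form, which we now describe.

Let $\B$ be the closed unit ball of $\osc_\beta\ell_1$. Since $\beta\le\pi_s$, the tensors built from finitely supported vectors are dense in $\osc_\beta\ell_1$; in particular $\B$ is separable. Since $\varepsilon_s\le\beta$, each $u\in\osc_\beta\ell_1$ defines a polynomial $\widehat u(a)=\langle u,\otimes^na\rangle$ on $\ell_\infty$, with $|\widehat u(a)|\le\beta(u)\|a\|^n$. On bounded sets, $\widehat u$ is thus a uniform limit of polynomials in finitely many coordinates. Hence
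\begin{equation}\label{cont}
\widehat u\text{ is continuous on bounded subsets of $\ell_\infty$ for the product topology.}
\end{equation}
The sRN property says that every polynomial in the unit ball of $(\osc_{\beta'}c_0)'$ is $\widehat u|_{c_0}$ for some $u\in\B$.

For a sequence $y=(y_j)$ in $B_{E'}$ we put
$$P_{u,y}(x)=\widehat u\big(y_1(x),y_2(x),\dots\big),\qquad x\in E.$$
The operator $T:\ell_1\to E'$, $Te_j=y_j$, is the contraction $e_j\mapsto e_{y_j}$ into $\ell_1(B_{E'})$ followed by the canonical quotient map. So $\os T:\osc_\beta\ell_1\to\osc_{\s\beta/}E'$ is a contraction, and $w=(\os T)u$ satisfies
\begin{equation}\label{range}
P_{u,y}=Jw,\qquad \|P_{u,y}\|_{\R(E)}\le\s\beta/(w)\le\beta(u).
\end{equation}

\section{Spaces with separable dual}\label{sep}

For a compact Hausdorff space $K$, the space $C(K)$ has the Dunford-Pettis property \cite{Gro}. We use it in the following standard form \cite[Theorem 1]{Die}: \emph{if $(f_k)\subset C(K)$ and $(\mu_k)\subset C(K)'$ are weakly Cauchy and one of them is weakly null, then $\mu_k(f_k)\to0$.} The next lemma is classical \cite{Pel,Rya}, and we include its short proof.

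\begin{lemma}\label{DP}
Let $P$ be a continuous $n$-homogeneous polynomial on $C(K)$, and let $(f_k)$ be a bounded sequence in $C(K)$ which converges pointwise. Then $\lim_kP(f_k)$ exists and depends only on the pointwise limit of $(f_k)$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $A(f_k,\dots,f_k)$ converges for every continuous $m$-linear form $A$. For $m=1$ this is the dominated convergence theorem, so $(f_k)$ is weakly Cauchy. For $m>1$ put $\mu_k=A(f_k,\dots,f_k,\cdot)$. If $\xi\in C(K)''$, then $\xi(\mu_k)$ is the value of a fixed $(m-1)$-linear form at $(f_k,\dots,f_k)$, so $(\mu_k)$ is weakly Cauchy too. By the Dunford-Pettis property,
$$\mu_k(f_k)-\mu_l(f_l)=(\mu_k-\mu_l)(f_k)+\mu_l(f_k-f_l)$$
tends to zero along any sequences of indices $k,l\to\infty$. This completes the induction. For the last assertion, interlace two sequences with the same pointwise limit.
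\end{proof}

\begin{proposition}\label{approx}
Suppose that $\beta$ has the sRN property and that $E'$ is separable. Given $P\in B_{\R(E)}$ and $\delta>0$, there are $u\in\B$ and a sequence $y$ in $B_{E'}$ such that $\|P-P_{u,y}\|_{\R(E)}\le\delta$.
\end{proposition}

\begin{proof}
Let $K$ be $B_{E'}$ with the weak$^*$ topology and let $I:E\to C(K)$ be the isometry $Ix(t)=t(x)$. As $\gamma$ is injective, there is $\overline P\in B_{\R(C(K))}$ with $\overline P\circ I=P$. Take a norm dense sequence $y=(y_j)$ in $K$, and define the contraction $U:E\to\ell_\infty$ by $Ux=(y_j(x))_j$. Take also finite dimensional subspaces $M_1\subset M_2\subset\cdots$ with dense union in $E$. The seminorms $\|t\|_k=\|t|_{M_k}\|$ on $E'$ are weak$^*$ continuous and increase to the norm.

Put $r=\delta/C_n$ and, for $t\in K$ and $a\in\ell_\infty$,
$$\omega_{k,j}(t)=2^{-j}\max\{0,\,r-\|t-y_j\|_k\},\qquad
V_ka(t)=\frac{\sum_j\omega_{k,j}(t)\,a_j}{\sum_j\omega_{k,j}(t)}.$$
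As $k\to\infty$, $\omega_{k,j}(t)$ decreases to $\omega_j(t)=2^{-j}\max\{0,r-\|t-y_j\|\}$, and $\sum_j\omega_j(t)>0$ because $y$ is norm dense. So the denominator never vanishes. Both series converge uniformly on $K$, and hence $V_k:\ell_\infty\to C(K)$ is a contraction. The number $V_kUx(t)$ is an average of values $y_j(x)$ with $\|t-y_j\|_k<r$, which gives
\begin{equation}\label{close}
\|(V_kU-I)|_{M_k}\|\le r.
\end{equation}

For each $a\in\ell_\infty$, the bounded sequence $(V_ka)_k$ converges pointwise to the function $\sum_j\omega_ja_j/\sum_j\omega_j$. By Lemma~\ref{DP} we may define
$$R(a)=\lim_k\overline P(V_ka).$$
The polynomials $\overline P\circ V_k|_{c_0}$ lie in the unit ball of $(\osc_{\beta'}c_0)'$, since $\gamma\le\beta'$, and so does their pointwise limit $R|_{c_0}$. The sRN property yields $u\in\B$ with $R=\widehat u$ on $c_0$.

We claim that $R=\widehat u$ on all of $\ell_\infty$. Given $a\in\ell_\infty$, let $a^m=(a_1,\dots,a_m,0,\dots)$ and choose $k_m\ge m$ with $|\overline P(V_{k_m}a^m)-R(a^m)|<1/m$. By dominated convergence for series, the bounded sequence $(V_{k_m}a^m)_m$ also converges pointwise to $\sum_j\omega_ja_j/\sum_j\omega_j$. Lemma~\ref{DP} and \eqref{cont} now give
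$$R(a)=\lim_m\overline P(V_{k_m}a^m)=\lim_mR(a^m)=\lim_m\widehat u(a^m)=\widehat u(a).$$

In particular, $\overline P\circ V_kU$ converges pointwise on $E$ to $\widehat u\circ U=P_{u,y}$. Let $z\in\os M_m$. For $k\ge m$, by \eqref{lip}, \eqref{close} and the injectivity of $\gamma$,
$$|\langle P-\overline P\circ V_kU,z\rangle|\le C_nr\,\gamma(z;\os M_k)=\delta\,\gamma(z;\os E).$$
Letting $k\to\infty$ we get $|\langle P-P_{u,y},z\rangle|\le\delta\,\gamma(z;\os E)$. This proves the proposition, since $P-P_{u,y}\in\R(E)$ and $\bigcup_m\os M_m$ is dense in $\osc_\gamma E$.
\end{proof}

\section{The proof of Theorem~\ref{main} and a remark}\label{general}

The separability assumption can be removed because the parameters of $P_{u,y}$ are very restricted: $u$ ranges over a separable set, and $y$ over a compact one.

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that the conclusion of Proposition~\ref{approx} holds for every Asplund space $E$. Suppose that it fails for some $P\in B_{\R(E)}$ and $\delta>0$. Let $K=(B_{E'},w^*)$ and let $(u_m)$ be dense in $\B$. For each $m$, the sets
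$$\{y\in K^{\N}:|\langle P-P_{u_m,y},z\rangle|>\delta\},\qquad z\in\os E,\ \gamma(z)\le1,$$
cover the compact space $K^\N$, and they are open by \eqref{cont}. So the tensors $z$ in some finite set $Z_m$ already give a cover. Choose a separable closed subspace $F\subset E$ such that $\os F$ contains every $Z_m$.

As $F'$ is separable, Proposition~\ref{approx} provides $u\in\B$ and a sequence $v$ in $B_{F'}$ with $\|P|_F-P_{u,v}\|_{\R(F)}\le\delta/2$. Pick $m$ with $\beta(u-u_m)\le\delta/2$. Then $\|P|_F-P_{u_m,v}\|_{\R(F)}\le\delta$ by \eqref{range}. Extend each $v_j$ to some $y_j\in K$. Every $z\in Z_m$ has $\gamma(z;\os F)\le1$ by injectivity, and therefore
$$|\langle P-P_{u_m,y},z\rangle|=|\langle P|_F-P_{u_m,v},z\rangle|\le\delta.$$
This contradicts the choice of $Z_m$.

In view of \eqref{range}, the contraction $J$ maps the unit ball onto a dense subset of $B_{\R(E)}$, and the usual iteration shows that it is a metric surjection. Namely, given $P\in B_{\R(E)}$ and $0<\eta<1$, choose successively $w_0,w_1,\dots$ with
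$$\s\beta/(w_i)\le\eta^i,\qquad \|P-J(w_0+\dots+w_i)\|_{\R(E)}\le\eta^{i+1}.$$
Then $w=\sum_iw_i$ satisfies $Jw=P$ and $\s\beta/(w)\le(1-\eta)^{-1}$.

Finally, by the representation theorem for minimal ideals \cite[Theorem 4.2]{Flo01}, $J$ is the composition of a metric surjection $\osc_{\s\beta/}E'\to\R^{min}(E)$ with the contractive inclusion $\R^{min}(E)\subset\R(E)$. Hence every $P\in\R(E)$ belongs to $\R^{min}(E)$, and
$$\|P\|_{\R(E)}\le\|P\|_{\R^{min}(E)}\le\inf\{\s\beta/(w):Jw=P\}=\|P\|_{\R(E)}.$$
Since $\R=\s\Q/$, this is the second assertion.
\end{proof}

We close with a remark on the hypotheses, each of which is used exactly once. The sRN property produces the tensor $u$ in Proposition~\ref{approx}, and it is applied only to the sequence space $c_0$. The Asplund property makes $F'$ separable, so that countably many norm balls of radius $r$ cover $B_{F'}$. This is what keeps the denominator $\sum_j\omega_j(t)$ positive in the limit, and it takes the place of the Lewis-Stegall theorem.

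\end{document}
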